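# Global Strichartz estimates on manifolds with conic ends and trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a manifold of dimension $n\ge2$ with convex ends of conic type. With no assumption on trapping, we prove that the Klein–Gordon, wave and Schrödinger equations satisfy the Euclidean global Strichartz estimates outside a compact set, and on all of $M$ at bounded frequency. For manifolds without boundary this answers a question of Bouclet and Mizutani. We then prove the Klein–Gordon estimates with parameter $\theta\in[0,1]$ on all of $M$, without loss of derivatives, whenever the cutoff resolvent loses at most a factor $\lambda^{\theta/(n-1+\theta)}$ against the nontrapping bound. This extends a theorem of Zhang and Zheng, who assumed a nontrapping scattering metric and $n\ge3$.

## 1. Introduction

### 1.1. Setting

Throughout, $(M,g)$ is a smooth, complete, connected Riemannian manifold without boundary, of dimension $n=d+1\ge2$. It is the union of a compact set, on which we put $r=1$, and a product $[1,\infty)_r\times Y$, where $Y$ is closed and possibly disconnected. On the product, $g=dr^2+r^2h(r)$, and we assume:

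* **(G1)** $h(r)\ge c\,h(1)$, and each $(r\partial_r)^jh$ is bounded in $C^\infty(Y)$;
* **(G2)** $\partial_r(r^2h)\ge\delta\, rh$ for some $\delta\in(0,1]$.

After a shift of $r$, this class contains all scattering metrics and all long-range asymptotically conic metrics, in the normal form of [BM]. The metrics $h(r)$ need not converge: $h(r)=(2+\sin\log r)h_0$ is allowed.

Put $P=-\Delta_g$, $D=\sqrt P$, $\langle D\rangle=\sqrt{1+P}$ and $\|f\|_{H^s}=\|\langle D\rangle^sf\|_2$. For $0\le\theta\le1$, call $(q,p)$ *$\theta$-admissible* if
$$2\le q\le\infty,\qquad 2\le p<\infty,\qquad \frac1q\le\frac{d+\theta}2\,\kappa,\quad\text{where }\kappa=\frac12-\frac1p .$$
Set
$$s_\theta=(n+\theta)\kappa-\frac1q,\qquad \gamma_\theta=\frac{\theta}{n-1+\theta}.$$
The Euclidean Klein–Gordon estimate is
$$\|e^{it\langle D\rangle}f\|_{L^q(\mathbb R;L^p)}\lesssim\|f\|_{H^{s_\theta}}. \tag{1.1}$$

### 1.2. Previous results

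Zhang and Zheng [ZZ] proved (1.1) on nontrapping scattering manifolds of dimension $n\ge3$. They built on the Schrödinger and wave results of Hassell–Zhang [HZ] and Zhang [Zh]. Nontrapping is a strong restriction, since it forces $M$ to be contractible [Th].

Klein–Gordon estimates are also known in three other settings, none of which has trapping:

* small time-dependent perturbations of $\mathbb R^n$, $n\ge3$ (Herr–Hong [HH], following Metcalfe–Tataru [MT]);
* exact cones [BCSZ];
* nontrapping asymptotically hyperbolic manifolds [DW].

For the Schrödinger equation on long-range asymptotically conic manifolds, Bouclet and Mizutani [BM] proved global low-frequency estimates when $n\ge3$. They also proved global high-frequency estimates outside a compact set, assuming a polynomial resolvent bound, and asked whether that assumption can be removed. Related results for asymptotically Euclidean metrics are in [MMT, Di].

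Lossless Schrödinger estimates across a hyperbolic trapped set are known under a pressure condition [BGH, BM] and on negatively curved surfaces [HSTZ, ZZh]. For asymptotically conic surfaces, the estimate in [ZZh] is on a unit time interval.

### 1.3. Results

**Theorem 1 (arbitrary trapping).** *There is $R_0=R_0(M,g)$ such that, with all time norms taken over $\mathbb R$,*
$$\begin{aligned}
\|1_{r\ge R_0}e^{it\langle D\rangle}f\|_{L^qL^p}&\lesssim\|f\|_{H^{s_\theta}}&&\text{for $\theta$-admissible }(q,p),\\
\|1_{r\ge R_0}e^{itD}f\|_{L^qL^p}&\lesssim\|D^{s_0}f\|_2&&\text{for $0$-admissible }(q,p),\\
\|1_{r\ge R_0}e^{itP}f\|_{L^qL^p}&\lesssim\|D^{n\kappa-2/q}f\|_2&&\text{for $1$-admissible }(q,p).
\end{aligned}$$
*The cutoff $1_{r\ge R_0}$ can be omitted if $M$ is nontrapping. It can also be omitted if $f=1_{[0,N]}(D)f$, with a constant depending on $N$.*

For $\lambda\ge1$ and a time interval $J$, define the *dwell time*
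$$\mathcal T(\lambda,J)=\sup\Big\{\int_J\|1_{r\le2R_0}e^{it\langle D\rangle}f\|_2^2\,dt:\ f=1_{[\lambda/2,2\lambda]}(D)f,\ \|f\|_2=1\Big\}.$$

**Theorem 2 (Klein–Gordon on all of $M$).** *Let $(q,p)$ be $\theta$-admissible.*

*(a) If $\lambda\ge1$, $|J|\ge1$ and $f=1_{[\lambda/2,2\lambda]}(D)f$, then*
$$\|e^{it\langle D\rangle}f\|_{L^q(J;L^p(M))}\lesssim\lambda^{s_\theta}\big(1+\lambda^{-\gamma_\theta}\mathcal T(\lambda,J)\big)^{1/q}\|f\|_2. \tag{1.2}$$

*(b) Suppose that $\mathcal T(\lambda,\mathbb R)\lesssim\lambda^{\gamma_\theta}$. This holds if $M$ is nontrapping. It also holds if, for every $\chi\in C_c^\infty(M)$ and large $\lambda$,*
$$\limsup_{\varepsilon\downarrow0}\|\chi(P-\lambda^2-i\varepsilon)^{-1}\chi\|_{L^2\to L^2}\le C_\chi\lambda^{-1+\gamma_\theta}. \tag{1.3}$$
*Then (1.1) holds. Moreover, let $(\tilde q,\tilde p)$ be $\theta$-admissible with $(q,\tilde q)\ne(2,2)$, and let $s,\tilde s$ be the values of $s_\theta$ for the two pairs. Then solutions of $(\partial_t^2+P+1)u=F$ satisfy*
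$$\|u\|_{L^qL^p}+\|u\|_{L^\infty H^s}\lesssim\|u(0)\|_{H^s}+\|\partial_tu(0)\|_{H^{s-1}}+\|\langle D\rangle^{s+\tilde s-1}F\|_{L^{\tilde q'}L^{\tilde p'}}. \tag{1.4}$$

The endpoint $q=2$ is included in both theorems. The gap condition of [ZZ] is $s+\tilde s=1$. It already excludes $q=\tilde q=2$, because $q=2$ forces $s>1/2$. For $p=\infty$, see the remark in Section 6.

**Examples.** A cutoff resolvent bound $O(\lambda^{-1}\log\lambda)$ gives (1.1) for every $\theta>0$. Such bounds are known on scattering manifolds with normally hyperbolic trapping, or with hyperbolic trapping under the pressure condition [NZ1, NZ2, DV]. We need no hypothesis on curvature or conjugate points.

Polynomial losses are also covered. Christianson and Wunsch [CW, Theorem 2] consider the surfaces $dx^2+(1+x^{2m})^{1/m}dy^2$, made Euclidean near infinity. They prove the sharp cutoff resolvent bound $O(\lambda^{-2/(m+1)})$. Hence (1.1) holds there for $m=2$, $\theta\ge\frac12$, and for $m=3$, $\theta=1$. In particular, both surfaces satisfy $\|e^{it\langle D\rangle}f\|_{L^4(\mathbb R\times M)}\lesssim\|f\|_{H^{1/2}}$.

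**Theorem 3 (sharpness).** *Let $(q,p)$ be $\theta$-admissible with $q<\infty$.*

*(a) Suppose that $1/q=(d+\theta)\kappa/2$ and that $M$ contains a neighbourhood of a great circle of the round unit sphere $S^n$. Then $\gamma_\theta$ cannot be replaced by a larger number in (1.2).*

*(b) On any $M$, the estimate $\|e^{it\langle D\rangle}f\|_{L^q(\mathbb R;L^p)}\lesssim\|f\|_{H^s}$ holds for some finite $s$ if and only if $\mathcal T(\lambda,\mathbb R)$ grows at most polynomially.*

To my knowledge, the following features are new:

* the lossless Klein–Gordon estimates under trapping;
* the exterior estimates on general conic ends with no resolvent hypothesis;
* the low-frequency estimates on such manifolds when $n=2$;
* the treatment of ends that have no limiting cone.

Theorem 3(a) concerns inequality (1.2). We do not claim that $\mathcal T(\lambda,\mathbb R)\lesssim\lambda^{\gamma_\theta}$ is necessary for (1.1).

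### 1.4. Method

We write each generalized eigenfunction on the ends as an outgoing wave, an incoming wave and a remainder. The two waves satisfy a dispersive estimate. The main point is that the local energy of the remainder is *square summable over dyadic annuli* (Proposition 9). Short-time estimates therefore suffice for the remainder, and no propagation through the trapped set is needed.

Several ingredients have known origins. The weighted energy argument in Section 3 is modelled on Burq [Bu], Cardoso–Vodev [CV] and Rodnianski–Tao [RT]. The phase in Section 5 is a stationary version of the Isozaki–Kitada phase [IK]. Controlling cutoff errors by angular smoothing is an idea of Yafaev [Ya]. Summing short-time estimates by local smoothing follows Staffilani–Tataru [ST] and [BGH].

## 2. Preliminaries

### 2.1. Functional inequalities

Let $u\in C_c^\infty(M)$. Since $d\ge1$, integration along rays gives $\|u/r\|_{L^1(r>1)}\lesssim\|\nabla u\|_1$. The Poincaré inequality on $\{r\le2\}$ extends this to all of $M$. A finite partition of unity with gradients $O(1/r)$ then reduces
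$$\|u\|_{n/(n-1)}\lesssim\|\nabla u\|_1$$
to the Euclidean inequality.

It follows from this and (G1) that balls of radius $\rho$ have volume $\sim\rho^n$, and that the heat kernel is $O(t^{-n/2}e^{-c\,\mathrm{dist}^2/t})$; see [SC]. Fix an even integer $k>n/2$. We use three consequences, whose constants do not change when $g$ is rescaled.

* **(P1)** $\|u\|_p\lesssim\|u\|_{H^k}$ for $2\le p\le\infty$. Hence the kernel of $b(D)$ is $O(\sup\langle\mu\rangle^{2k}|b(\mu)|)$.
* **(P2)** $\|u\|_2\lesssim|\operatorname{supp}u|^{1/n}\|\nabla u\|_2$.
* **(P3)** If $\omega$ is an even Schwartz function, $\omega(0)=0$ and $2\le p<\infty$, then
$$\Big\|\sum_{\lambda\in2^{\mathbb Z}}\omega(D/\lambda)F_\lambda\Big\|_p^2\lesssim\sum_\lambda\|F_\lambda\|_p^2 .$$

For (P3), the spectral multiplier theorem [DOS] and Khintchine's inequality bound the square function of the operators $\omega(D/\lambda)$ on $L^{p'}$. Duality and Minkowski's inequality give the claim.

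### 2.2. Rescaling

Fix $\lambda>0$. In Sections 3–5 we replace $g$ by $\lambda^2g$ and $r$ by $\lambda r$. Then (G1) and (G2) hold for $r\ge\lambda$ with the same constants, and the frequency interval becomes $I=[1/2,2]$. Implicit constants never depend on $\lambda$.

After time is multiplied by the factor in the table, each evolution becomes $e^{it\phi(D)}$.

| equation | $\phi(\mu)$ | time factor | $\beta$ |
|---|---|---|---|
| Klein–Gordon | $\lambda^{-2}\langle\lambda\rangle\langle\lambda\mu\rangle$ | $\lambda^2/\langle\lambda\rangle$ | $\langle\lambda\rangle^{-2}$ |
| wave ($\theta=0$) | $\mu$ | $\lambda$ | $0$ |
| Schrödinger ($\theta=1$) | $\mu^2$ | $\lambda^2$ | $1$ |

On $[1/4,4]$ we have $\phi'\sim1$ and $\phi''\sim\beta$, and all higher derivatives are bounded. Fix a real $\psi\in C_c^\infty((1/4,4))$ equal to $1$ near $I$. Put
$$\Gamma(t)=\langle t\rangle^{-d/2}(1+\beta|t|)^{-1/2},\qquad B=\beta^{-\theta\kappa/2},$$
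with the convention $\beta^0=1$.

Since $\Gamma(t)\lesssim\beta^{-\theta/2}\langle t\rangle^{-(d+\theta)/2}$, the theorem of Keel and Tao [KT, Theorem 1.2] gives the following after a rescaling of the measure.

**(KT)** *If operators $U(t)$ from a Hilbert space to $L^2(M)$ are uniformly bounded and $\|U(t)U(t')^*\|_{L^1\to L^\infty}\lesssim\Gamma(t-t')$, then $\|U(t)f\|_{L^qL^p}\lesssim B\|f\|$ for $\theta$-admissible $(q,p)$.*

**Lemma 4.** *Let $\ell\in\mathbb R$. If $b\in C_c^\infty((1/4,4))$ and $|\partial^jb|\le C_j\langle\ell\rangle^{-d/2}$ for all $j$, then*
$$\Big|\int e^{it\phi(\mu)+i\ell\mu}b(\mu)\,d\mu\Big|\lesssim\Gamma(t).$$

*Proof.* If $|\ell|\le c|t|$ with $c$ small, integrate by parts repeatedly. Otherwise $|b|+|b'|\lesssim\langle t\rangle^{-d/2}$, and we combine the trivial bound with van der Corput's second derivative test. ∎

### 2.3. The operator on the ends

Fix a metric on $Y$, with measure $dy$, and put $\Lambda=(1-\Delta_Y)^{1/2}$. Write $d\mathrm{vol}_g=\nu\,dr\,dy$, so that $\nu\sim r^d$. Then
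$$\tilde P:=\nu^{1/2}P\nu^{-1/2}=-\partial_r^2+Q(r)+r^{-2}V,\qquad \langle Qv,v\rangle=r^{-2}\int_Y|d_yv|^2_{h(r)}\,dy.$$
Here $V$ is real and bounded together with all its $r\partial_r$ and $\partial_y$ derivatives. Primes on functions of $r$ denote $\partial_r$. Condition (G2) says that
$$-Q'\ge\delta Q/r. \tag{2.1}$$

## 3. Local smoothing at all frequencies

Put $r_1=\max(\lambda,c_0)$ and $R=Kr_1\ge1$. The small constant $c_0\le1$ and the large constant $K$ are chosen below and depend only on the original metric. Let $\|\cdot\|_*$ be the norm of $L^2(I\times Y)$.

**Proposition 5.** *Let $f=1_I(D)f$ and $\|f\|_2=1$. There are smooth solutions $u_\mu$ of $Pu_\mu=\mu^2u_\mu$, defined for almost every $\mu\in I$, such that $b(D)f=\int_Ib(\mu)u_\mu\,d\mu$ for smooth $b$. With $v=\nu^{1/2}u_\mu$, they satisfy*
$$\int_I\|u_\mu\|^2_{H^1(\rho\le r\le2\rho)}\,d\mu\lesssim\rho\qquad(\rho\ge R), \tag{3.1}$$
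$$\int_{2R}^\infty\big(\|\Lambda v\|_*^2+\|\Lambda v'\|_*^2\big)\frac{dr}{r^3}\lesssim1, \tag{3.2}$$
$$\int_I\|u_\mu\|^2_{L^2(r\le R)}\,d\mu\lesssim e^{CR}. \tag{3.3}$$
*If $M$ is nontrapping, $e^{CR}$ can be replaced by $R$.*

*Proof.* **Step 1: the interior.** We claim that for $\mu\in I$ and smooth $z$ supported in $\{r\le4r_1\}$,
$$\|z\|_{H^1}\le Ce^{Cr_1}\|(P-\mu^2)z\|_2. \tag{3.4}$$
If $\lambda\le c_0$, the support has volume $O(c_0^n)$. For small $c_0$, (P2) gives $\|\nabla z\|_2^2\ge8\|z\|_2^2$, and (3.4) follows by pairing with $z$.

If $\lambda\ge c_0$, return to the original metric, where $z$ is supported in the fixed compact set $\{r\le4\}$. Since $M$ is connected and noncompact, some smooth function has no critical point on this set. Let $\Phi$ be the exponential of a large multiple of it. The classical Carleman estimate (see [Zw, §7.2]) states that
$$\hbar^{1/2}\|e^{\Phi/\hbar}z\|_2\lesssim\|e^{\Phi/\hbar}(\hbar^2P-E)z\|_2\qquad(0\le E\le1,\ \hbar\text{ small}).$$
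Taking $\hbar=c/\lambda$ bounds $\|z\|_2$. Pairing with $z$ then bounds the gradient.

**Step 2: a weighted energy inequality.** Let $u\in1_I(D)L^2$, $\mu\in I$, $F=(P-\mu^2)u$ and $\rho\ge R$. Put $\alpha=\delta/2$ and
$$m(r)=\frac{r^\alpha}{r^\alpha+\rho^\alpha},\qquad \ell=\frac{m'}m,\qquad\text{so that}\quad\frac{\alpha}{2r}\min\Big(1,\frac Rr\Big)\le\ell\le\frac\alpha r .$$
Let $0\le\zeta\le1$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Define $\varphi\le0$ by
$$\varphi'=\tau(r/r_1)^{-\alpha/8}\zeta(r/R),\qquad\varphi(R)=0 .$$
We shall take $\tau$ large, and then $K$ large in terms of $\tau$.

Let $\chi=\chi(r/r_1)$ vanish for $r\le r_1$ and equal $1$ for $r\ge2r_1$. Set $w=e^\varphi\nu^{1/2}\chi u$. Then
$$-w''+2\varphi'w'+(\varphi''-\varphi'^2+Q+r^{-2}V-\mu^2)w=G:=e^\varphi\nu^{1/2}\big(\chi F+[P,\chi]u\big).$$
With norms in $L^2(Y)$, let $E(r)=\|w'\|^2+(\mu^2+\varphi'^2)\|w\|^2-\langle Qw,w\rangle$. The equation and (2.1) give
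$$\begin{aligned}\frac{(mE)'}m\ge{}&(\ell+4\varphi')\|w'\|^2+\big(\ell(\mu^2+\varphi'^2)+2\varphi'\varphi''\big)\|w\|^2+\frac\alpha r\langle Qw,w\rangle\\&-2(|\varphi''|+Cr^{-2})\|w\|\|w'\|-2\|G\|\|w'\| .\end{aligned}$$

For $r_1\le r\le R/2$ we have $2\varphi'\varphi''\ge-\ell\varphi'^2/2$ and $r\varphi'\ge\tau c_0$. The product of the first two coefficients is then $\gtrsim\varphi'^3/r$. The square of the coefficient of $\|w\|\|w'\|$ is $\lesssim\varphi'^2/r^2$. So this cross term is absorbed when $\tau$ is large.

For $r\ge R/2$ we have $|\varphi'|+r|\varphi''|\lesssim\tau K^{-\alpha/8}1_{r\le R}$ and $r^{-2}\lesssim\ell/R$. So the cross term and $2\varphi'\varphi''\|w\|^2$ are absorbed when $K$ is large.

The function $E$ vanishes at $r_1$. It tends to $0$ along a sequence $r\to\infty$, since $u\in H^1$. Integration therefore yields
$$\mathcal N:=\int_{r_1}^\infty\Big(m'\big(\|w\|^2+\|w'\|^2\big)+\frac mr\langle Qw,w\rangle\Big)dr\le C\int_{r_1}^\infty m\|G\|\|w'\|\,dr,$$
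with $C$ independent of $\tau$, $K$ and $\rho$. On $r\le R$, use $m\|G\|\|w'\|\le\epsilon m'\|w'\|^2+C_\epsilon rm\|G\|^2$. On $r\ge R$, use Cauchy–Schwarz. We obtain
$$\mathcal N\le C\frac{m(2r_1)}{r_1}e^{2\varphi(2r_1)}\|u\|^2_{H^1(r\le2r_1)}+CR\|F\|_2^2+C\|F\|_2\|u\|_{H^1}. \tag{3.5}$$

Next apply (3.4) to $u$ cut off between $3r_1$ and $4r_1$. The $H^1$ norm of $u$ on that annulus is controlled by $\mathcal N$, so
$$\|u\|^2_{H^1(r\le3r_1)}\le Ce^{Cr_1}\Big(\frac{\tau^2r_1}{m(2r_1)}e^{-2\varphi(3r_1)}\mathcal N+\|F\|_2^2\Big). \tag{3.6}$$
We have $\varphi(3r_1)-\varphi(2r_1)\ge\tau r_1/2$. Inserting (3.6) into (3.5) thus produces $\mathcal N$ with coefficient at most $C\tau^2e^{(C-\tau)r_1}$. For large $\tau$ this is at most $1/2$, uniformly in $r_1\ge c_0$. We now fix $\tau$ and $K$, and conclude that
$$\mathcal N\le C\|F\|_2\|u\|_2+C_\lambda\|F\|_2^2 . \tag{3.7}$$

**Step 3: Kato smoothing.** Let $\|Au\|^2$ be any one of
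$$\rho^{-1}\|u\|^2_{H^1(\rho\le r\le2\rho)},\qquad\int_R^\infty\big\langle Q\nu^{1/2}u,\nu^{1/2}u\big\rangle\frac{dr}r,\qquad e^{-CR}\|u\|^2_{H^1(r\le R)} .$$
Each is bounded by the right side of (3.7). For the last two take $\rho=R$, and for the third use (3.6) as well.

If $u$ has spectrum in an interval $I'\subset I$ and $\mu\in I'$, then $\|F\|_2\lesssim|I'|\|u\|_2$. Hence
$$\|A1_{I'}(D)\|^2\le C|I'|+C_\lambda|I'|^2 .$$
The left side is subadditive in $I'$. Dividing $I'$ into arbitrarily short intervals therefore removes the last term.

Kato's theorem [RS, Theorem XIII.25] says that the bound $\|A1_{I'}(D)\|^2\le C|I'|$ for all $I'\subset I$ implies $\int\|Ae^{itD}f\|^2dt\le2\pi C$. Define $u_\mu$ by Fourier transformation in time, so that $e^{itD}f=\int_Ie^{it\mu}u_\mu\,d\mu$. Then $Pu_\mu=\mu^2u_\mu$, and Fourier inversion gives the formula for $b(D)f$. Plancherel's theorem gives (3.1), (3.3) and
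$$\int_R^\infty r^{-3}\|\Lambda v\|_*^2\,dr\lesssim1 .$$

To complete (3.2), note that $v''=(Q+r^{-2}V-\mu^2)v$. Gårding's inequality on $Y$ gives $\operatorname{Re}\langle\Lambda^2v,v''\rangle\ge-C\|\Lambda v\|^2$, and so
$$\|\Lambda v'\|^2\le\tfrac12\big(\|\Lambda v\|^2\big)''+C\|\Lambda v\|^2 .$$
Integrate this against nonnegative bump functions of height $\rho^{-3}$ adapted to $r\sim\rho$. Summing over dyadic $\rho\ge2R$ and integrating in $\mu$ gives (3.2).

Finally, suppose $M$ is nontrapping. For bounded $\lambda$ there is nothing more to prove. For large $\lambda$ we use that every geodesic starting in $\{r\le R\}$ reaches $r=2R$. The semiclassical elliptic and propagation estimates [DZ, Appendix E], applied on a fixed compact set in the original metric, give
$$\|u_\mu\|_{L^2(r\le R)}\lesssim\|u_\mu\|_{L^2(R\le r\le4R)}+\lambda^{-1}\|u_\mu\|_{L^2(r\le4R)} .$$
Absorb the interior part of the last term and apply (3.1). ∎

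## 4. Estimates at one spatial scale

Let $(\Omega,\rho)$ be one of the following:

* an *annulus*, $\Omega=\{\rho/2\le r\le2\rho\}$ with $\rho\ge16R$;
* the *core*, $\Omega=\{r\le32R\}$ with $\rho=R$ and $\lambda\ge1$.

In both cases $\rho^{-2}g$ has uniformly bounded geometry on a neighbourhood of $\Omega$ of fixed size.

**Lemma 6.** *Let $z_\mu$ be a family in $L^2(I;H^{k+2})$, and put*
$$Z(t)=\int_Ie^{it\phi(\mu)}z_\mu\,d\mu,\qquad\mathcal E^2=\rho\int_I\|(P-\mu^2)z_\mu\|_{H^k}^2\,d\mu .$$
*If $(q,p)$ is $\theta$-admissible, $|J|\gtrsim\rho$ and $q_1\in\{2,q\}$, then*
$$\|1_\Omega Z\|_{L^q(J;L^p)}\lesssim B\big(\rho^{-1/q_1}\|Z\|_{L^{q_1}(J;L^2)}+\mathcal E\big).$$
*For Klein–Gordon on the core, $B$ can be replaced by $\lambda^{\gamma_\theta/q}$.*

*Proof.* Choose a real $\tilde\psi\in C_c^\infty((1/4,4))$ with $\tilde\psi\psi=\psi$. Let $m_t$ be the even extension of $\tilde\psi^2e^{it\phi}$. We first show that
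$$|m_t(D)(x,x')|\lesssim\Gamma(t)\qquad(x,x'\in\Omega,\ |t|\le c\rho). \tag{4.1}$$

Apply the Hadamard parametrix [Hö, §§17.4–17.5] to $\rho^{-2}g$. For $|s|\le c_1\rho$ and $\ell=\operatorname{dist}(x,x')$, it gives
$$\cos(sD)(x,x')=\sum_{j\le N}U_j(x,x')\int_{\mathbb R^n}e^{i\ell\xi_1}\big[(\mu^{-1}\partial_\mu)^j\cos s\mu\big]_{\mu=|\xi|}\,d\xi+O(\rho^{-n}),$$
with $|U_j|\lesssim\rho^{-2j}$.

Write $m_t(D)=(2\pi)^{-1}\int\hat m_t(s)\cos(sD)\,ds$. If $c\ll c_1$, cutting $\hat m_t$ off smoothly to $|s|\le c_1\rho$ changes $m_t$ by $O(\rho^{-\infty})$ in the even Schwartz class. This change is negligible in $m_t(D)$, by (P1), and also in the Euclidean integrals.

The parametrix remainder contributes $O(\rho^{1-n})$, which is $O(\Gamma(t))$ because $n\ge2$. In the main terms, $\rho^{-2j}(\mu^{-1}\partial_\mu)^jm_t$ equals $e^{it\phi}$ times a function bounded in $C_c^\infty((1/4,4))$. Polar coordinates and the asymptotics of Bessel functions reduce these terms to Lemma 4. This proves (4.1).

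By (KT), on every time interval $J'$ of length $\sim\rho$,
$$\|1_\Omega e^{it\phi(D)}\tilde\psi(D)f\|_{L^q(J';L^p)}\lesssim B\|f\|_2. \tag{4.2}$$
On the core we may instead use (4.2) with $\theta=0$ and Hölder's inequality in time. This gives the constant $\rho^{(1/q-d\kappa/2)_+}$. It is $O(\lambda^{\gamma_\theta/q})$, because $\kappa\ge2/(q(d+\theta))$.

Let $Z_1=\psi(D)Z$ and $G=(-i\partial_t-\phi(D))Z_1$. The function $\psi(\sigma)(\phi(\mu)-\phi(\sigma))/(\sigma^2-\mu^2)$ is bounded, so Plancherel's theorem gives $\rho^{1/2}\|G\|_{L^2L^2}\lesssim\mathcal E$. Divide $J$ into intervals $J_j$ of length $\sim\rho$. By Duhamel's formula, Minkowski's inequality and (4.2),
$$\|1_\Omega Z_1\|_{L^q(J_j;L^p)}\lesssim B\Big(\inf_{t\in J_j}\|Z(t)\|_2+\rho^{1/2}\|G\|_{L^2(J_j;L^2)}\Big).$$
Taking the $\ell^q$ norm in $j$ gives the required bound for $Z_1$.

The operators $(1-\psi(D))(P-\mu^2)^{-1}$ are uniformly bounded for $\mu\in I$. Hence $Z-Z_1$ is $O(\mathcal E)$ in $L^2H^k\cap L^\infty H^k$, and (P1) finishes the proof. ∎

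## 5. The structure of solutions on the ends

Choose finitely many real functions $\chi_i\in C^\infty(Y)$ with $\sum\chi_i^2=1$, each supported in a chart in which $dy$ is Lebesgue measure. Fix one of them and call it $\chi$. In its chart, $Q=-r^{-2}\partial_jh^{jl}\partial_l$. Extend $h^{jl}$ from a neighbourhood of $\operatorname{supp}\chi$ to $\mathbb R^d$, preserving (G1).

A *symbol* is a function $b(r,y,\xi)$ on $\{r\ge R,\ y\in\mathbb R^d,\ |\xi|\le\epsilon_0\}$ that is bounded together with all its $r\partial_r$, $\partial_y$ and $\partial_\xi$ derivatives. We evaluate symbols at $\xi=\eta/r$. We write $O_j(\xi)$ for a function with bounded $\xi$-derivatives that vanishes to order $j$ at $\xi=0$.

### 5.1. Phase and amplitude

Suppose that $S(r,y,\eta)$ solves the eikonal equation
$$(\partial_rS)^2+r^{-2}h^{jl}\partial_jS\,\partial_lS=1. \tag{5.1}$$
Then
$$(\tilde P-\mu^2)(e^{\pm i\mu S}b)=e^{\pm i\mu S}\big(\mp i\mu\mathcal Lb+\tilde Pb\big), \tag{5.2}$$
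where
$$\mathcal Lb=2\partial_rS\,\partial_rb+2r^{-2}h^{jl}\partial_jS\,\partial_lb+(\partial_r^2S-QS)b .$$

**Lemma 7.** *For small $\epsilon_0$ there are real symbols $\Theta=O_2(\xi)$ and $a$ such that*
$$S=r+y\cdot\eta+r\Theta(r,y,\eta/r)$$
*solves (5.1), $\mathcal La=0$, and $a|_{\xi=0}=\chi$. The $y$-support of $a$ lies within $O(\epsilon_0)$ of $\operatorname{supp}\chi$.*

*Proof.* Fix $\rho\ge R$ and substitute $r=\rho/\sigma$, $\eta=\rho\xi$ and $S=r+\rho\,\Phi(\sigma,y,\xi)$, with $0<\sigma\le1$. Equation (5.1) becomes $\partial_\sigma\Phi=H(\sigma,y,\partial_y\Phi)$, where
$$H(\sigma,y,\zeta)=\frac{|\zeta|_h^2}{1+\sqrt{1-\sigma^2|\zeta|_h^2}},\qquad|\zeta|_h^2=h^{jl}(\rho/\sigma,y)\zeta_j\zeta_l .$$
We impose $\Phi|_{\sigma=0}=y\cdot\xi$.

For small $\zeta$, the function $H$ is $O(|\zeta|^2)$ and is bounded with all derivatives in $(y,\zeta,\log\rho)$, uniformly in $\sigma$. The method of characteristics needs no continuity of $H$ at $\sigma=0$. The characteristics
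$$\dot y=-H_\zeta,\qquad\dot\zeta=H_y,\qquad(y,\zeta)|_{\sigma=0}=(y_0,\xi)$$
exist on $[0,1]$, and $y-y_0$ and $\zeta$ have bounded derivatives in $(y_0,\xi,\log\rho)$. They are stationary when $\xi=0$. So $y_0\mapsto y$ is a diffeomorphism, $O(\epsilon_0)$-close to the identity in $C^1$.

The solution is $\Phi=y_0\cdot\xi+\int_0^\sigma(H-\zeta\cdot H_\zeta)$. It follows that $\Theta(\rho,y,\xi)=\Phi(1,y,\xi)-y\cdot\xi$ is a symbol and is $O_2(\xi)$. A change of $\rho$ only rescales $\sigma$, $\zeta$ and $\Phi$. Hence $S$ and $y_0$, as functions of $(r,y,\eta)$, do not depend on $\rho$.

The transport equation says that the half-density $a\,(\partial_rS)^{1/2}|dy|^{1/2}$ is carried along the characteristics. So we take
$$a=\chi(y_0)\,(\partial_rS)^{-1/2}\,|\det\partial y_0/\partial y|^{1/2}.\qquad∎$$

For every symbol $b$, both $r\mathcal Lb$ and $r^2\tilde Pb$ are symbols.

Let $\epsilon\ll\epsilon_0$. Put $c(y,\xi)=\chi(y)\vartheta(\xi)$, where $\vartheta\in C_c^\infty(|\xi|<2\epsilon)$ is real and $\vartheta(0)=1$. For a symbol $b$ and $\mu\in[1/4,4]$, define
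$$T_b^\pm(r)\mathsf f(y)=\Big(\frac\mu{2\pi}\Big)^{d/2}\int_{|\eta|\le2\epsilon r}e^{\pm i\mu S(r,y,\eta)}\,b(r,y,\eta/r)\,\mathsf f(\eta)\,d\eta .$$

**Lemma 8.** *If $\epsilon_0$ and then $\epsilon$ are small enough, the following hold.*

*(i) The operators $T_b^\pm(r)$ are uniformly bounded on $L^2(\mathbb R^d)$.*

*(ii) If the $y$-support of $b$ lies in a fixed compact subset of the chart, then*
$$\big\|T_c^\pm(T_b^\pm)^*z-\chi\,\overline{b|_{\xi=0}}\,z\big\|_{L^2(Y)}\lesssim r^{-1}\|\Lambda z\|_{L^2(Y)} .$$

*(iii) The operators*
$$U^\pm(t)\mathsf f=1_{r\ge R}\,\nu^{-1/2}\int e^{it\phi(\mu)}\psi(\mu)\,T_c^\pm(r)\mathsf f(\mu,\cdot)\,d\mu$$
*satisfy $\|U^\pm\mathsf f\|_{L^q(\mathbb R;L^p(M))}\lesssim B\|\mathsf f\|_{L^2(d\mu\,d\eta)}$ for $\theta$-admissible $(q,p)$.*

*Proof.* We have $S(r,y,\eta)-S(r,y',\eta)=r(y-y')\cdot\zeta$, where
$$\zeta=\xi+\int_0^1\partial_y\Theta\big(r,y'+s(y-y'),\xi\big)\,ds=\xi+O_2(\xi).$$
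Change variables from $\xi$ to $\zeta$. This writes $T_c^\pm(T_b^\pm)^*$ as a semiclassical pseudodifferential operator with parameter $1/(\mu r)$. Its amplitude has the form
$$\chi(y)\,\overline{b(r,y',0)}+\sum_j\zeta_je_j(y,y',\zeta),$$
where the $e_j$ are bounded with all derivatives. Integrate the factors $\zeta_j$ by parts in $y'$ and apply the Calderón–Vaillancourt theorem. This proves (ii).

For (i), multiply $b$ by a smooth cutoff equal to $1$ on $|\xi|\le2\epsilon$, and transfer the sharp cutoff to $\mathsf f$. The same change of variables then shows that $TT^*$ is bounded.

For (iii) we verify the hypotheses of (KT). Let $\mathcal K_t$ be the kernel of $U^\pm(t)U^\pm(0)^*$ at the points $(r,y)$ and $(r',y')$. By symmetry, assume $r\ge r'$. Put
$$\sigma=r'/r,\qquad A=\sigma(r-r'),\qquad X=r'|y-y'|,$$
and substitute $\eta=r'\xi$. Up to a bounded factor independent of $t$,
$$\mathcal K_t=\sigma^{d/2}\int e^{it\phi(\mu)\pm i\mu(r-r')}\mu^d\psi(\mu)^2\,\mathcal I(\mu)\,d\mu,\qquad\mathcal I(\mu)=\int e^{\pm i\mu\Psi(\xi)}\vartheta(\sigma\xi)\vartheta(\xi)\,d\xi,$$
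where
$$\Psi=S(r,y,\eta)-S(r,y',\eta)+\int_{r'}^r\big(\partial_sS(s,y',\eta)-1\big)\,ds .$$
By (5.1), the last integrand is $-(r'/s)^2\big(\frac12h^{jl}(s,y')\xi_j\xi_l+O_3(\xi)\big)$. Since $\int_{r'}^r(r'/s)^2ds=A$, we get
$$\Psi=r'(y-y')\cdot\xi-A\,\mathfrak q(\xi)+X\,O_2(\xi)+A\,O_3(\xi),$$
where $\mathfrak q$ is a bounded, uniformly positive definite quadratic form. Choose constants $\epsilon\ll\delta_1\ll\epsilon_0\ll1$. There are two cases.

* If $X\ge\delta_1A$, then $|\partial_\xi\Psi|\ge X/2$ on $\operatorname{supp}\vartheta$, and $\Psi$ is $O(X)$ with all derivatives. So $\mathcal I$ and its derivatives are $O(\langle X\rangle^{-\infty})$. Put $\Psi_0=0$.
* If $X<\delta_1A$, then $\Psi/A$ is bounded in $C^\infty$ and has uniformly negative definite Hessian on $|\xi|\le\epsilon_0$. It has one critical point, which is $O(\delta_1)$. The critical value $\Psi_0$ of $\Psi$ satisfies $|\Psi_0|\le A/2$. By stationary phase, $e^{\mp i\mu\Psi_0}\mathcal I$ and its derivatives are $O(\langle A\rangle^{-d/2})$.

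In both cases $\ell:=r-r'+\Psi_0$ is comparable to $r-r'$. Also
$$\sigma^{d/2}(1+A)^{-d/2}\le(1+r-r')^{-d/2}.$$
Lemma 4 therefore gives $|\mathcal K_t|\lesssim\Gamma(t)$.

At $t=0$, integration by parts in $\mu$ gives $|\mathcal K_0|\lesssim_N(1+r-r'+X)^{-N}$. In the second case this uses $X\le r-r'$. Since $r/r'\le1+r-r'$, Schur's test for the measure $r^d\,dr\,dy$ shows that $U^\pm(0)$ is bounded into $L^2(M)$. Finally, $\|U^\pm(t)\|=\|U^\pm(0)\|$. ∎

### 5.2. The decomposition

**Proposition 9.** *Let $v$ be as in Proposition 5. For each chart there are $\mathsf f_i^\pm\in L^2(I\times\mathbb R^d)$, of norm $O(1)$, such that the remainder*
$$w=v-\sum_{i,\pm}T_{c_i}^\pm\mathsf f_i^\pm$$
*satisfies*
$$\int_{2R}^\infty\|w\|_*^2\,\frac{dr}r+\sum_{j\le k}\int_{2R}^\infty\|\nabla^j(\tilde P-\mu^2)w\|_*^2\;r\,dr\lesssim1. \tag{5.3}$$

*Proof.* Fix a chart and let $E^\pm=e^{\pm i\mu S}a$. For $|\eta|\le2\epsilon r$, consider the Wronskian
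$$W^\pm(r,\mu,\eta)=\Big(\frac\mu{2\pi}\Big)^{d/2}\int_Y\big(v'\,\overline{E^\pm}-v\,\overline{\partial_rE^\pm}\big)\,dy=(T_a^\pm)^*v'-(T_{a_1}^\pm)^*v .$$
Here $a_1=\pm i\mu a\,\partial_rS+\partial_ra$ is a symbol, and it equals $\pm i\mu\chi$ at $\xi=0$. Lemma 8(ii) gives
$$\big\|T_c^\pm W^\pm-\chi^2(v'\pm i\mu v)\big\|_*\lesssim r^{-1}\big(\|\Lambda v\|_*+\|\Lambda v'\|_*\big). \tag{5.4}$$

Since $(\tilde P-\mu^2)v=0$ and $\mathcal La=0$, Green's formula on $Y$ and (5.2) give
$$\partial_rW^\pm=r^{-2}(T_b^\pm)^*v,\qquad b=r^2\tilde Pa .$$
The region $|\eta|\le2\epsilon r$ grows with $r$. Hence, by Lemma 8(i) and (3.1), for all $\tilde r\ge r\ge R$,
$$\|W^\pm(\tilde r)-W^\pm(r)\|_{L^2(I\times\{|\eta|\le2\epsilon r\})}\lesssim\int_r^\infty s^{-2}\|v(s)\|_*\,ds\lesssim r^{-1}. \tag{5.5}$$
So $W^\pm(r)$ converges locally in $L^2$ to a limit $W^\pm_\infty$, and (5.5) also holds for $\tilde r=\infty$. By (3.1), the norms of $W^\pm(r)$ are $O(1)$ along a sequence $r\to\infty$. Therefore $\|W_\infty^\pm\|_2\lesssim1$.

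Put $\mathsf f^\pm=\pm(2i\mu)^{-1}W_\infty^\pm$. Combine (5.4) with (5.5), and sum over signs and charts using $\sum\chi_i^2=1$. This gives
$$\|w\|_*\lesssim r^{-1}\big(1+\|\Lambda v\|_*+\|\Lambda v'\|_*\big).$$
The first term of (5.3) is thus bounded by (3.2).

For the second term we use $(\tilde P-\mu^2)w=-\sum(\tilde P-\mu^2)T_c^\pm\mathsf f^\pm$. At $\eta=0$ we have $S=r$ and $c=\chi(y)$, so $\mathcal Lc$ vanishes there. By (5.2), each summand is an operator $T^\pm$ applied to $\mathsf f^\pm$, with amplitude
$$r^{-1}b_1+r^{-2}b_0,\qquad b_1|_{\xi=0}=0,$$
where $b_0$ and $b_1$ are symbols supported in $\operatorname{supp}c$. Applying $\partial_r$ or $r^{-1}\partial_y$ preserves this form. Write $b_1=r^{-1}\sum_l\eta_lb_{1,l}$ with symbols $b_{1,l}$. Lemma 8(i) then gives
$$\|\nabla^j(\tilde P-\mu^2)w\|_*^2\lesssim r^{-4}\sum_{i,\pm}\int_I\int_{|\eta|\le2\epsilon r}\langle\eta\rangle^2|\mathsf f_i^\pm|^2\,d\eta\,d\mu .$$
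Multiply by $r$ and integrate in $r$ first. The result is $O(1)$, because
$$\int_{\max(R,\,|\eta|/2\epsilon)}^\infty r^{-3}\,dr\lesssim\langle\eta\rangle^{-2}.\qquad∎$$

## 6. Proofs of Theorems 1 and 2

We stay in the rescaled metric for now. Let $f=1_I(D)f$, $\|f\|_2=1$, and
$$u(t)=e^{it\phi(D)}f=\int_Ie^{it\phi(\mu)}u_\mu\,d\mu .$$

**The exterior.** Decompose $u_\mu=\nu^{-1/2}v$ by Proposition 9. By Lemma 8(iii), the incoming and outgoing terms contribute $O(B)$ in $L^qL^p$.

For the remainder, take a dyadic partition of unity $\chi_\rho$, $\rho=16R,32R,\dots$, on $\{r\ge16R\}$, with $\chi_\rho$ supported in $\{\rho/2\le r\le2\rho\}$. Put $z_{\rho,\mu}=\chi_\rho\nu^{-1/2}w$. The commutator $[P,\chi_\rho]$ is a first-order operator with coefficients $O(\rho^{-1})$. So (5.3) and local elliptic regularity at unit scale give
$$\sum_\rho\int_I\Big(\rho^{-1}\|z_{\rho,\mu}\|_2^2+\rho\,\|(P-\mu^2)z_{\rho,\mu}\|_{H^k}^2\Big)d\mu\lesssim1 .$$
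Let $Z_\rho=\int_Ie^{it\phi(\mu)}z_{\rho,\mu}\,d\mu$. Lemma 6 with $q_1=2$ and Plancherel's theorem give $\sum_\rho\|Z_\rho\|^2_{L^qL^p}\lesssim B^2$. The supports of the $Z_\rho$ have bounded overlap, and $p,q\ge2$. Therefore
$$\|1_{r\ge16R}\,u\|_{L^q(\mathbb R;L^p)}\lesssim B. \tag{6.1}$$

**The interior.** Let $\chi_0=\chi_0(r/R)$ take values in $[0,1]$, equal $1$ for $r\le16R$ and vanish for $r\ge32R$. Put $z_\mu=\chi_0u_\mu$, so that $Z=\chi_0u$. By (3.1) and elliptic regularity,
$$R\int_I\|(P-\mu^2)z_\mu\|_{H^k}^2\,d\mu=R\int_I\|[P,\chi_0]u_\mu\|^2_{H^k}\,d\mu\lesssim1. \tag{6.2}$$
We use this in three ways.

1. *Bounded $\lambda$.* The estimates (3.1), (3.3) and (6.2) give $\int_I\|z_\mu\|_{H^k}^2d\mu\lesssim1$. So $Z$ is bounded in $L^2H^k\cap L^\infty H^k$, and hence in $L^qL^p$ by (P1).
2. *Nontrapping $M$ and $\lambda\ge1$.* Proposition 5 gives $\|Z\|^2_{L^2L^2}\lesssim R$. Lemma 6 with $q_1=2$ then gives $\|Z\|_{L^qL^p}\lesssim B$.
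3. *Klein–Gordon and $\lambda\ge1$.* The time factor is comparable to $R$, and $\|Z(t)\|_2\le1$. Let $\tilde J$ be the rescaled image of $J$. Lemma 6 with $q_1=q$ gives
$$\|Z\|_{L^q(\tilde J;L^p)}\lesssim\lambda^{\gamma_\theta/q}\big(1+\mathcal T(\lambda,J)\big)^{1/q}\lesssim B\big(1+\lambda^{-\gamma_\theta}\mathcal T(\lambda,J)\big)^{1/q}.$$
The last step uses $B\sim\lambda^{\theta\kappa}$ and $\theta\kappa\ge2\gamma_\theta/q$.

**Undoing the scaling.** Returning to the original metric multiplies each bound by $\lambda^{n\kappa}(\text{time factor})^{-1/q}$. For the wave equation, $B$ becomes $\lambda^{s_0}$. For the Schrödinger equation it becomes $\lambda^{n\kappa-2/q}$. For Klein–Gordon it becomes
$$\lambda^{n\kappa-2/q}\langle\lambda\rangle^{\theta\kappa+1/q}\le\langle\lambda\rangle^{s_\theta},$$
since $n\kappa\ge2/q$.

For $\lambda\ge1$, the region in (6.1) is the fixed set $\{r\ge16K\}$. Put $R_0=16K+1$, so that $\operatorname{supp}\chi_0\subset\{r\le2R_0\}$, as case 3 requires. This proves Theorem 2(a), and also Theorem 1 for data with spectrum in one dyadic interval.

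**Summing frequencies.** The summation must not use any bound on the interior, so we use multipliers with finite propagation. Choose an even Schwartz function $\omega$ with $\operatorname{supp}\hat\omega\subset[-\frac12,\frac12]$, $\omega(0)=0$ and $\omega>0$ on $[1/2,2]$. For example, take $\omega=\mu^2\omega_0$, where $\hat\omega_0\ge0$ is an even bump function supported in $[-\frac12,\frac12]$.

For $\lambda\in2^{\mathbb Z}$, put $f_\lambda=\omega(D/\lambda)^{-1}1_{(\lambda/2,\lambda]}(D)f$, and let $u_\lambda$ be its evolution. Since $P$ has no $L^2$ kernel, $u=\sum\omega(D/\lambda)u_\lambda$. For $\lambda\ge1$, the kernel of $\omega(D/\lambda)$ is supported within distance $1$ of the diagonal. Hence on $\{r\ge R_0\}$,
$$u=\sum_{\lambda<1}\omega(D/\lambda)u_\lambda+\sum_{\lambda\ge1}\omega(D/\lambda)\big(1_{r\ge16K}\,u_\lambda\big).$$
Now (P3), Minkowski's inequality and the dyadic estimates give the three exterior bounds. The same argument without the cutoff, using cases 1 and 2, proves the rest of Theorem 1.

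Using cases 1 and 3 instead, we obtain (1.1) whenever $\mathcal T(\lambda,\mathbb R)\lesssim\lambda^{\gamma_\theta}$. Then (1.4) follows from Duhamel's formula, duality and the Christ–Kiselev lemma [CK], which applies because $q>\tilde q'$.

It remains to check the two sufficient conditions in Theorem 2(b). If $M$ is nontrapping, or if $\lambda$ is bounded, Proposition 5 and Plancherel's theorem give $\mathcal T(\lambda,\mathbb R)\lesssim1$. Now assume (1.3). Step 3 of Proposition 5 shows that the spectrum of $P$ is absolutely continuous. So Stone's formula gives $\|\chi1_{I'}(D)\|^2\lesssim\lambda^{\gamma_\theta}|I'|$ for intervals $I'\subset[\lambda/2,2\lambda]$ and large $\lambda$. Kato's theorem for $\langle D\rangle$ then gives $\mathcal T(\lambda,\mathbb R)\lesssim\lambda^{\gamma_\theta}$. ∎

**Remark ($p=\infty$).** Let $n\ge3$ and assume the hypothesis of Theorem 2(b). If $\theta>0$ and $q\ge2$, then $(q,p)$ is $\theta$-admissible for large finite $p$. Bernstein's inequality gives a dyadic $L^qL^\infty$ bound with exponent $s_\theta(q,\infty)-\theta/p$. Summing gives (1.1) with $p=\infty$.

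If $\theta=0$ and $2<q<\infty$, the same conclusion follows from the dyadic bounds at $1/q\pm\varepsilon$, Hölder's inequality in time, and
$$\Big\|\sum_{\lambda\ge1}u_\lambda\Big\|_\infty^2\lesssim\Big(\sup_\lambda\lambda^{\varepsilon}\|u_\lambda\|_\infty\Big)\Big(\sup_\lambda\lambda^{-\varepsilon}\|u_\lambda\|_\infty\Big).$$

## 7. Proof of Theorem 3

**(a)** Let the great circle be $\{x_1^2+x_2^2=1\}\subset S^n$. Let $\chi$ be a cutoff equal to $1$ near it and supported in the given neighbourhood. For integers $j\in[\lambda,3\lambda/2]$, regard $e_j=\chi\,(x_1+ix_2)^j$ as a function on $M$. Then $(P-j(j+d))e_j=O(\lambda^{-\infty})$ in $H^k$.

Put $f=1_{[\lambda/2,2\lambda]}(D)\sum_je_j$. Orthogonality on the sphere gives $\|f\|_2\lesssim\lambda^{1/2-d/4}$. By the spectral theorem and (P1), for $|t|\le\lambda$,
$$e^{it\langle D\rangle}f=\sum_je^{it\tau_j}e_j+O_{L^p}(\lambda^{-\infty}),\qquad\tau_j=\sqrt{1+j(j+d)}=j+\frac d2+O(\lambda^{-1}).$$
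For $|t|\le c\lambda$, the sum has modulus $\gtrsim\lambda$ on the set where
$$|\arg(x_1+ix_2)+t|\le c/\lambda\pmod{2\pi},\qquad|(x_3,\dots,x_{n+1})|\le\lambda^{-1/2}.$$
This set has measure $\sim\lambda^{-1-d/2}$. Hence, for $J=[0,L]$ with $1\le L\le c\lambda$,
$$\|e^{it\langle D\rangle}f\|_{L^q(J;L^p)}\gtrsim L^{1/q}\lambda^{(n+1)\kappa/2}\|f\|_2=\lambda^{s_\theta}\big(\lambda^{-\gamma_\theta}L\big)^{1/q}\|f\|_2 .$$
Since $\mathcal T(\lambda,J)\le L$ and $\gamma_\theta<1$, the choice $L=c\lambda$ proves (a).

**(b)** If $\mathcal T(\lambda,\mathbb R)$ grows polynomially, sum (1.2) over dyadic $\lambda$ and use Theorem 1 at low frequency.

Conversely, assume the estimate holds for some $s$, and suppose that $\mathcal T=\mathcal T(\lambda,\mathbb R)$ is large. It is finite by Proposition 5. Work in the rescaled metric. By Plancherel's theorem and (3.1), some normalized $f$ satisfies $\int_I\|\chi_0u_\mu\|_2^2\,d\mu\gtrsim\lambda\mathcal T$.

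Compare this with (6.2). There must be a $\mu\in I$ and a function $z$ supported in $\{r\le32R\}$ with
$$\|z\|_2=1,\qquad\|(P-\mu^2)z\|_2\lesssim\lambda^{-1}\mathcal T^{-1/2}.$$
By the spectral theorem,
$$\|e^{it\phi(D)}\psi(D)z-e^{it\phi(\mu)}z\|_2\lesssim\langle t\rangle\lambda^{-1}\mathcal T^{-1/2}.$$
In the original variables, this is a solution of frequency $\sim\lambda$ that keeps at least half of its norm in a fixed compact set for $|t|\le c\,\mathcal T^{1/2}$. Hölder's inequality on that set and the assumed estimate give $\mathcal T^{1/(2q)}\lesssim\lambda^s$. ∎
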